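\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\mldeg}{mldeg}

\title{ML Degrees of Independence Models \\ via Deletion and Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Clarke, Ho\c{s}ten, Kushnerchuk
and Oldekop that the maximum likelihood (ML) degree of a scaled two-way
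independence model is the beta invariant of its matroid. Their proof rests on
Huh's formula for the ML degree as an Euler characteristic. We count the
solutions of the likelihood equations directly. When one margin of the data is
zero, one equation splits into two linear factors, and these give the deletion
and the contraction of the matroid.
\end{abstract}

\section{Introduction}

This paper is about the maximum likelihood (ML) degree \cite{CHKS06} of scaled
independence models for two discrete random variables. Fix $m, n \ge 1$ and a
\textit{scaling} $w \in (\CC^*)^{m \times n}$. The model $X_w$ is the image of
the scaled Segre embedding
\[
\psi_w \colon \PP^{m-1} \times \PP^{n-1} \to \PP^{mn-1}, \quad
(x,y) \mapsto (p_{ij}) = (w_{ij} x_i y_j).
\]
A data matrix $u \in \NN^{m \times n}$ has row sums $r_1, \dots, r_m$, column
sums $c_1, \dots, c_n$, and total sum $s$. Its \textit{log-likelihood function}
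is
\[
\ell_u(p) = \sum_{i,j} u_{ij} \log p_{ij} - s \log \sum_{i,j} p_{ij}.
\]
The last term disappears if we normalize $p$ to have sum one. Let $\mathcal H$
be the locus where some $p_{ij}$ or the sum $\sum p_{ij}$ vanishes. For generic
$u$, the number of complex critical points of $\ell_u$ on
$X_w \setminus \mathcal H$ does not depend on $u$. This number is the
\textit{ML degree} $\mldeg(X_w)$.

\subsection{Matroids and the beta invariant}

Let $L \subseteq \CC^N$ be a linear subspace, where $N \ge 1$, and let $L^\perp$
be its orthogonal complement for the bilinear form
$\langle a, b \rangle = \sum a_i b_i$. The matroid $M(L)$ on
$[N] = \{1, \dots, N\}$ is the column matroid of any matrix with row-span $L$.
The element $N$ is a loop exactly when the unit vector $e_N$ lies in $L^\perp$,
and a coloop exactly when $e_N \in L$. If $\pi \colon \CC^N \to \CC^{N-1}$ drops
the last coordinate, then the deletion and the contraction of $N$ are the
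matroids of the subspaces
\[
L \backslash N = \pi(L) \quad \text{and} \quad
L / N = \pi(\{a \in L : a_N = 0\}).
\]
The \textit{beta invariant} \cite{Cra67} of a matroid $M$ on $[N]$ with rank
function $\rho$ is
\[
\beta(M) = (-1)^{\rho([N])} \sum_{S \subseteq [N]} (-1)^{|S|} \rho(S).
\]
Pairing each $S \subseteq [N-1]$ with $S \cup \{N\}$ in this sum gives Crapo's
recursion:
\begin{itemize}
\item[(B1)] If $N = 1$, then $\beta(M)$ is $1$ for a coloop and $0$ for a loop.
\item[(B2)] If $N \ge 2$ and $N$ is a loop or a coloop, then $\beta(M) = 0$.
\item[(B3)] In all other cases, $\beta(M) = \beta(M / N) + \beta(M \backslash N)$.
\end{itemize}

\subsection{Results}

Write $L_w \subseteq \CC^{m+n}$ for the row-span of $[I_m \mid w]$, and put
$M_w = M(L_w)$. Our goal is a simpler proof of the main theorem of Clarke,
Ho\c{s}ten, Kushnerchuk and Oldekop.

\begin{theorem}[{\cite[Theorem~1.3]{CHKO24}}]\label{thm: main}
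For every scaling $w \in (\CC^*)^{m \times n}$ we have
$\mldeg(X_w) = \beta(M_w)$. In particular, two scalings $v$ and $w$ with
$M_v \cong M_w$ satisfy $\mldeg(X_v) = \mldeg(X_w)$.
\end{theorem}

The proof in \cite{CHKO24} starts from Huh's theorem that the ML degree of a
smooth very affine variety is its signed Euler characteristic \cite{Huh13}. It
then stratifies $X_w \setminus \mathcal H$, fibers the strata, and arrives at
the Euler characteristic of a hyperplane arrangement complement. Ho\c{s}ten,
Kurylenko, Neuhaus and Rieke \cite[Section~3]{HKNR26} compute the Euler
characteristic by inclusion-exclusion and a theorem of Fevola and Matsubara-Heo
\cite{FM24}. Both routes leave the counting of critical points to Huh's theorem,
whose proof uses resolution of singularities and Chern classes of logarithmic
forms. We will count them directly, as a fiber of the following map.

\begin{definition}
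For a subspace $L \subseteq \CC^N$, let
\[
F_L \colon L \times L^\perp \to \CC^N, \quad
(a,b) \mapsto (a_1,\, a_2 b_2,\, \dots,\, a_N b_N).
\]
This is a polynomial map between vector spaces of dimension $N$. Its
\textit{degree} $d(L)$ is the number of points in a generic fiber.
\end{definition}

Writing out the likelihood equations shows that $\mldeg(X_w) = d(L_w)$
(Lemma~\ref{lem: likelihood}). Theorem~\ref{thm: main} is then a special case of
the next statement.

\begin{theorem}\label{thm: degree}
Every subspace $L \subseteq \CC^N$ satisfies $d(L) = \beta(M(L))$.
\end{theorem}

We prove it by checking (B1)--(B3). The equation $a_N b_N = 0$ defines two
hyperplanes in $L \times L^\perp$, on which $F_L$ becomes $F_{L/N}$ and
$F_{L \backslash N}$, and this yields (B3). Besides linear algebra, we use only
the inverse function theorem and the textbook description of a generic fiber
(Proposition~\ref{prop: generic fiber}).

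The statement of Theorem~\ref{thm: degree} is not new. It is a form of the count
of critical points on an arrangement complement due to Varchenko \cite{Var95} in
the real case and to Orlik and Terao \cite{OT95} in general; see
Remark~\ref{rem: arrangements}. The closest earlier proofs also use deletion and
contraction. Speyer \cite[Section~5]{Spe09} applies the recursion to an
equivalent count, the intersection of a torus orbit closure with a Schubert
variety in the Grassmannian. Denham, Garrousian and Schulze
\cite[Sections~3--4]{DGS12} set one exponent to zero, as we do, and analyze the
closure of the variety of critical points with logarithmic derivations and Chow
rings. The splitting of critical points at a zero of the data appears in
\cite{HS14, GR14}. The pairing of a matroid with its dual is used tropically in
\cite{AEP22}, and a related splitting into deletion and contraction components
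is used for discriminants in \cite{BB26}.

Our contribution is the short proof of the recursion. Since we neither remove
hyperplanes from $L \times L^\perp$ nor compactify it, there is no boundary to
analyze. We only have to see that solutions stay bounded, and this follows from
one orthogonality relation (Lemma~\ref{lem: bounded}). None of the results
surveyed in this subsection is used below.

\section{Independence Models}

In this section we prove Theorems~\ref{thm: main} and~\ref{thm: degree}. We
first recall the standard fact that makes the degree well defined.

\begin{proposition}[{\cite[Proposition~7.16]{Har92}},
{\cite[Corollary~III.10.7]{Har77}}]\label{prop: generic fiber}
Let $F \colon \CC^N \to \CC^N$ be a polynomial map. There are an integer
$d \ge 0$ and a non-empty Zariski open subset of $\CC^N$ over which every fiber
of $F$ has exactly $d$ points, and the differential of $F$ is invertible at each
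of these points.
\end{proposition}

We call the points of this open set \textit{generic values} of $F$. The case
$d = 0$ occurs when the image of $F$ is not dense.

\subsection{Likelihood equations and linear spaces}

\begin{lemma}\label{lem: likelihood}
For every scaling $w$ we have $\mldeg(X_w) = d(L_w)$.
\end{lemma}

\begin{proof}
Put $f = x^T w y$. The map $\psi_w$ identifies $X_w \setminus \mathcal H$ with
the subset of $\PP^{m-1} \times \PP^{n-1}$ where $f$ and all $x_i, y_j$ are
non-zero. Up to a constant, $\ell_u$ becomes
\[
\sum_i r_i \log x_i + \sum_j c_j \log y_j - s \log f.
\]
As $u$ is generic, all $r_i$, $c_j$ and $s$ are non-zero. Fix any
$t \in \CC^*$. Each point of $X_w \setminus \mathcal H$ has a unique
representative $(x,y) \in \CC^m \times \CC^n$ with $x_1 = t$ and $f = s$.
Differentiating, we find that the point is critical if and only if
\begin{equation}\label{eq: margins}
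x_i \, (wy)_i = r_i \ \text{ for all } i \in [m]
\quad \text{and} \quad
y_j \, (w^T x)_j = c_j \ \text{ for all } j \in [n].
\end{equation}
Conversely, \eqref{eq: margins} forces all $x_i, y_j$ to be non-zero, and
summing either family of equations gives $f = s$. So the critical points
correspond bijectively to the solutions of \eqref{eq: margins} in
$\CC^m \times \CC^n$ with $x_1 = t$. Since the two families have the same sum,
the equation for $i = 1$ is redundant.

The elements of $L_w$ are the vectors $a = (x, w^T x)$, and those of
$L_w^\perp$ are the vectors $b = (wy, -y)$. Hence our system reads
\[
F_{L_w}(a,b) = (t,\, r_2, \dots, r_m,\, -c_1, \dots, -c_n).
\]
The right-hand side is a surjective linear function of
$(t,u) \in \CC \times \CC^{m \times n}$. For generic $t$ and $u$ it is therefore
a generic value of $F_{L_w}$, and there are $d(L_w)$ solutions.
\end{proof}

\subsection{ML degree via deletion and contraction}

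We will read off $d(L)$ from the fiber over a point whose last coordinate is
zero. The next lemma shows that no solution escapes to infinity on the way
there. The role of its condition on subsums is familiar from the theory of
arrangements; compare \cite[Section~3]{DGS12}.

\begin{lemma}\label{lem: bounded}
Let $N \ge 2$ and suppose that $e_N$ lies in neither $L$ nor $L^\perp$. Let
$z \in \CC^N$ satisfy $z_N = 0$ and $\sum_{i \in S} z_i \neq 0$ for all
non-empty $S \subseteq [N-1]$. Then every sequence $(a^k, b^k)$ in
$L \times L^\perp$ with $F_L(a^k, b^k) \to z$ is bounded.
\end{lemma}

\begin{proof}
We have $a_1^k \to z_1 \neq 0$, and
$a_1^k b_1^k = -\sum_{i \ge 2} a_i^k b_i^k$ converges. So $a_1^k$ and $b_1^k$
are both bounded.

Suppose that $a^k$ is unbounded. After passing to a subsequence,
$\|a^k\| \to \infty$ and $\alpha^k = a^k / \|a^k\|$ converges to a unit vector
$\alpha \in L$ with $\alpha_1 = 0$. Let $S \subseteq \{2, \dots, N\}$ be the
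support of $\alpha$. Since $b^k \in L^\perp$, for large $k$ we have
\[
0 \, = \, \|a^k\| \, \langle \alpha, b^k \rangle
\, = \, \sum_{i \in S} \frac{\alpha_i}{\alpha_i^k} \, a_i^k b_i^k
\ \longrightarrow \ \sum_{i \in S} z_i .
\]
The hypothesis on $z$ forces $S = \{N\}$. Thus $e_N \in L$, a contradiction. If
$b^k$ is unbounded, then the same argument with $a$ and $b$ exchanged gives
$e_N \in L^\perp$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop: recursion}
If $N \ge 2$ and $e_N$ lies in neither $L$ nor $L^\perp$, then
\[
d(L) = d(L / N) + d(L \backslash N).
\]
\end{proposition}

\begin{proof}
Let $V' = \{a_N = 0\}$ and $V'' = \{b_N = 0\}$ in $V = L \times L^\perp$. By the
hypothesis on $e_N$, these are two distinct hyperplanes, and $\pi \times \pi$ is
injective on $V$. On both hyperplanes we have
$\langle \pi(a), \pi(b) \rangle = -a_N b_N = 0$. Comparing dimensions, we see
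that $\pi \times \pi$ gives isomorphisms
\[
V' \cong (L/N) \times (L/N)^\perp
\quad \text{and} \quad
V'' \cong (L \backslash N) \times (L \backslash N)^\perp .
\]
They turn the restrictions of $F_L$ into $(F_{L/N}, 0)$ and
$(F_{L \backslash N}, 0)$.

Choose $z \in \CC^{N-1} \times \{0\}$ as in Lemma~\ref{lem: bounded} such that
$\pi(z)$ is a generic value of both $F_{L/N}$ and $F_{L \backslash N}$, and such
that $z \notin F_L(V' \cap V'')$. A generic point of $\CC^{N-1} \times \{0\}$
has all these properties, the last one because $\dim (V' \cap V'') = N-2$. The
fiber $F_L^{-1}(z)$ lies in $V' \cup V''$ and avoids $V' \cap V''$. So it has
exactly $\delta = d(L/N) + d(L \backslash N)$ points.

The differential of $F_L$ is invertible at each such point $(a,b)$. Indeed, say
that $a_N = 0$, so that $b_N \neq 0$, and let $(\dot a, \dot b) \in V$ be in the
kernel. The last coordinate of the differential gives $\dot a_N b_N = 0$, hence
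$(\dot a, \dot b) \in V'$. On $V'$ the differential is that of $F_{L/N}$, which
is invertible, and so $(\dot a, \dot b) = 0$. The case $b_N = 0$ is the same,
with $V''$ and $F_{L \backslash N}$.

By the inverse function theorem, the $\delta$ points have disjoint open
neighborhoods, each containing exactly one preimage of every point of $\CC^N$
close enough to $z$. Points close enough to $z$ have no other preimages.
Otherwise there would be a sequence outside these neighborhoods whose images
tend to $z$, and by Lemma~\ref{lem: bounded} it would accumulate at a further
point of $F_L^{-1}(z)$. So all fibers over some ball around $z$ have exactly
$\delta$ points. This ball contains a generic value of $F_L$, and therefore
$d(L) = \delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: degree}]
By induction on $N$, it suffices to check that $d$ obeys (B1)--(B3). If $N = 1$,
then $F_L$ is the identity for $L = \CC$ and the zero map for $L = 0$, which
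gives (B1). If $N \ge 2$ and $e_N$ lies in $L^\perp$ or in $L$, then the last
coordinate $a_N b_N$ of $F_L$ vanishes identically. Hence $d(L) = 0$, which
gives (B2). Finally, (B3) is Proposition~\ref{prop: recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Lemma~\ref{lem: likelihood} and Theorem~\ref{thm: degree} give
$\mldeg(X_w) = d(L_w) = \beta(M_w)$. By its definition, $\beta$ takes the same
value on isomorphic matroids.
\end{proof}

We close with the smallest interesting instance of the recursion and with the
link to hyperplane arrangements.

\begin{example}[ML degree of $\PP^1 \times \PP^1$]
Let $w = \left(\begin{smallmatrix} 1 & 1 \\ 1 & \lambda \end{smallmatrix}\right)$
with $\lambda \in \CC^*$. For $x_1 = 1$, the equations \eqref{eq: margins}
reduce to
\[
x_2 (y_1 + \lambda y_2) = r_2, \qquad
y_1 (1 + x_2) = c_1, \qquad
y_2 (1 + \lambda x_2) = c_2 .
\]
Set $c_2 = 0$ and keep $r_2$ and $c_1$ generic. The factor $y_2 = 0$ is the
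deletion. It gives one solution, with $y_1 = c_1 - r_2$ and $x_2 = r_2 / y_1$.
The factor $1 + \lambda x_2 = 0$ is the contraction. It leads to
$y_1 (1 - 1/\lambda) = c_1$, and so gives one solution if $\lambda \neq 1$. It
gives none if $\lambda = 1$, which is when $3$ is a loop of $M_w / 4$. Thus
$\mldeg(X_w)$ is $2$ for $\lambda \neq 1$ and $1$ for $\lambda = 1$.
\end{example}

\begin{remark}\label{rem: arrangements}
Suppose that $M(L)$ has no loops and let $z \in (\CC^*)^N$. The set
$U = \{a \in L \cap (\CC^*)^N : a_1 = z_1\}$ is the complement of an affine
hyperplane arrangement. A point $a \in U$ is critical for
$\sum_{i \ge 2} z_i \log a_i$ if and only if
$(b_1, z_2/a_2, \dots, z_N/a_N) \in L^\perp$ for some Lagrange multiplier $b_1$,
which is then unique. So these critical points correspond to the points of
$F_L^{-1}(z)$, and the argument above also reproves the count of
\cite{Var95, OT95}.
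\end{remark}

\end{document}
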